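\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\operatorname{ind}}

\title{Moulton's theorem for quasi-periodic relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two facts about $N$ point masses under Newtonian attraction motivate this paper:

1) on a line there are exactly $N!/2$ central configurations, whatever the masses (Moulton); in the plane the number depends on the masses, and its finiteness is Smale's sixth problem;

2) from dimension 4 on, a relative equilibrium may turn with several frequencies, its configuration being balanced rather than central.

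We ask how many balanced configurations have prescribed frequencies, and which of their motions are stable. Suppose that the ratios of consecutive frequencies exceed a constant depending only on $N$. We prove that, \emph{for all positive masses}, there are exactly $N!\,p^{N-1}$ balanced configurations in $\R^p$. All are nondegenerate, and we compute their Morse indices. In particular, exactly $N!\,(N-1)!/2^{N-1}$ relative equilibria with these frequencies fill the maximal dimension $2N-2$. For given masses and large enough ratios, these are Lyapunov stable and all the others that we count are spectrally unstable. Comparable frequencies, and hence Smale's problem itself, are not covered.
\end{abstract}

\section{A brief review of balanced configurations}

Let $x=(x_1,\dots,x_N)$ be a collision-free configuration of positive masses $m_1,\dots,m_N$ in $\R^p$. Put $r_{ij}=|x_i-x_j|$ and $U=\sum_{i<j}m_im_j/r_{ij}$. Let $x^a\in\R^N$ be the list of the coordinates of the bodies along the axis $e_a$. Functions on the set of bodies always carry the mass scalar product. We write
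$$g(z)=\frac{z}{|z|^3},\qquad Dg(z)=\frac{1}{|z|^3}\Bigl(Id-3\frac{z\,{}^t\!z}{|z|^2}\Bigr),\qquad (Lv)_i=\sum_{j\ne i}m_j\frac{v_i-v_j}{r_{ij}^3}.$$
Up to a factor, $L$ is the Wintner--Conley endomorphism of \cite{AC}. It is symmetric and nonnegative, and its kernel consists of the constants.

Given frequencies $0<\omega_1\le\dots\le\omega_p$, set $s_a=\omega_a^2$, $\Omega=\operatorname{diag}(\omega_a)$ and $S=\Omega^2$. The configuration is \emph{$S$-balanced} if
\begin{equation}\label{bal}
Sx_i=\sum_{j\ne i}m_j\,g(x_i-x_j)\quad\text{for all }i,\qquad\text{that is}\qquad Lx^a=s_ax^a\quad\text{for all }a.
\end{equation}
This says that $t\mapsto e^{it\Omega}x$ is a relative equilibrium in $\C^p$. It also says that $x$ is a critical point of
$$F=U+\tfrac12\sum_i m_i\langle Sx_i,x_i\rangle .$$
We denote by $K$ the Hessian of $F$. By (\ref{bal}), the center of mass is the origin and the span of the $x_i$ is invariant under $S$. If the frequencies are distinct, this span is therefore generated by at most $N-1$ coordinate axes.

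Balanced configurations were introduced by Albouy and Chenciner \cite{AC}. When $S$ is scalar they are central and the motion is periodic. Chenciner \cite{C} studied the angular momenta of these periodic motions and their bifurcations to quasi-periodic ones; see also \cite{CJ,HZ}. The present paper concerns the opposite end of the cone of frequencies. We shall use two classical facts about $p=1$.
\begin{itemize}
\item Each ordering of the bodies on the line carries exactly one solution of (\ref{bal}) (Moulton \cite{Mou}).
\item At this solution, $s_1$ is the smallest nonzero eigenvalue of $L$, and it is simple (Conley; see \cite{P,M}).
\end{itemize}

I know of no other count valid for all $N$ and all masses when $p\ge 2$. Planar central configurations are known to be finite in number for four bodies \cite{HM}, and for five bodies with generic masses \cite{AK}; recent preprints treat five arbitrary masses \cite{T,CT,LL}. Xia \cite{X} counted them for masses of very different sizes. For nonscalar $S$ there are lower bounds from Morse theory \cite{AP}, bifurcation results \cite{AFP} and a study of finiteness for four bodies in the plane \cite{WZ}. Three bodies in $\R^4$ are treated by Albouy and Dullin \cite{AD1,AD2}, who found Lyapunov stable relative equilibria there.

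\medskip\noindent{\bf Remark.} A relative equilibrium with distinct frequencies is of the above form if and only if its configuration projects into a line in each of the planes of rotation. The others, among which are the motions of non-collinear planar central configurations, are not counted here. They cannot occur in dimension $2N-2$ (Corollary \ref{max}).

\section{The counting theorem}

\begin{definition}
The matrix $S$ is \emph{$\Gamma$-separated} if $s_{a+1}>\Gamma s_a$ for all $a<p$. A \emph{type} is a list of the $N$ bodies in some order, together with a \emph{level} $\alpha_k\in\{1,\dots,p\}$ for each of the $N-1$ gaps between consecutive terms.
\end{definition}

A type may be read as a tree. Cut the list at all the gaps of smallest level, then treat each piece in the same way. A piece $I$ with at least two bodies is a \emph{node}. Its level $a(I)$ is that of the gaps at which it is cut, and the resulting pieces are its \emph{children}. Types thus correspond bijectively to rooted trees whose leaves are the bodies, in which each node has at least two children, given in a definite order, and in which levels strictly increase away from the root.

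\begin{theorem}\label{count}
For each $N\ge2$ there is a constant $\Gamma_N$ with the following property. For every $p$, all positive masses and every $\Gamma_N$-separated $S$, the $S$-balanced configurations are nondegenerate critical points of $F$ and are in bijection with the types. The configuration of a given type spans the axes $e_{\alpha_1},\dots,e_{\alpha_{N-1}}$, and its Morse index is $\sum_k(\alpha_k-1)$. In particular there are exactly $N!\,p^{N-1}$ of them, and the Morse polynomial of $F$ is
$$N!\,(1+t+\dots+t^{p-1})^{N-1}.$$
\end{theorem}

\begin{corollary}\label{max}
For all positive masses and any $N-1$ frequencies whose squares are $\Gamma_N$-separated, there are, up to isometry, exactly $N!\,(N-1)!/2^{N-1}$ relative equilibria with these frequencies whose space of motion has dimension $2N-2$.
\end{corollary}

\begin{proof}
Such a motion is a uniform rotation in $N-1$ orthogonal planes \cite{AC}. The projection of the configuration on the $a$-th plane is nonzero, and its two coordinates lie in $\ker(L-s_a)$. As $L$ has only $N-1$ nonzero eigenvalues, each $s_a$ is simple, so each projection lies on a line. Hence the motion comes from an $S$-balanced configuration spanning $\R^{N-1}$. By Theorem \ref{count} there are $N!\,(N-1)!$ of these.

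An isometry between two of them commutes with $S$, so it is a product of reflections of the axes. These products act freely, and they are induced by half-turns in the planes of rotation.
\end{proof}

\noindent{\bf Remarks.} {\bf 1)} Types also label the cells of the Fox--Neuwirth decomposition of the configuration space \cite{FN}, which orders the bodies lexicographically, and $\sum(\alpha_k-1)$ is the codimension of the cell. The sum of the Betti numbers of that space is only $N!$, so the count exceeds the bound given by the Morse inequalities by the factor $p^{N-1}$.

{\bf 2)} The main point is that $\Gamma_N$ does not depend on the masses. Very light bodies form clusters at scales unrelated to the frequencies, and the next two sections show that they never cause a bifurcation. Decomposing a degenerating configuration into clusters is a standard device, used for instance in \cite{Sh,X}.

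\section{Clusters}

In this section and the next, $N$ and $p$ are fixed. We consider a sequence of triples $(m,S,x)$, with $x$ an $S$-balanced configuration of the masses $m$, and we omit the index. We extract subsequences freely, so that bounded quantities converge and ratios of positive quantities converge in $[0,\infty]$. The notations $u\lesssim v$ and $u\ll v$ mean $u=O(v)$ and $u=o(v)$, and $u\asymp v$ means $u\lesssim v\lesssim u$.

The set of all bodies is a \emph{cluster}, called the root. A cluster $I$ with at least two bodies is a \emph{node}. If $\rho_I$ is its diameter, the classes of the equivalence relation $r_{ij}\ll\rho_I$ on $I$ are again clusters, the \emph{children} of $I$. There are at least two of them. If $A$ is the smallest node containing the bodies $i$ and $k$, then $r_{ik}\asymp\rho_A$.

Let $M_I$ and $c_I$ be the mass and the center of mass of a cluster. For a node $I$ and its children $J$, put
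$$\mu_J=\frac{M_J}{M_I},\qquad y_J=\frac{c_J-c_I}{\rho_I},\qquad (L_Iv)_J=\sum_{J'\ne J}\mu_{J'}\frac{v_J-v_{J'}}{|y_J-y_{J'}|^3},$$
$$\kappa_I=\frac{M_I}{\rho_I^3},\qquad\theta_I=\sum_{k\notin I}\frac{m_k}{|c_I-x_k|^3},\qquad T_I=-\sum_{k\notin I}m_kDg(c_I-x_k),\qquad h_I=\kappa_I+\theta_I .$$
Thus $\kappa_I$ measures the self-attraction of $I$, and $T_I=O(\theta_I)$ is the tidal field of the other bodies. A bar denotes a limit. The points $\bar y_J$ are distinct and $\sum\bar\mu_J=1$, but some $\bar\mu_J$ may vanish. For functions on the children of $I$, we write $v\equiv v'$ when $v-v'$ is constant.

\begin{lemma}\label{mp}
Let $\alpha,\beta\ge0$, not both zero. If a real function $v$ satisfies $\alpha v+\beta\bar L_Iv\equiv0$, then $v\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $v$ is not constant, with maximum at $J$ and minimum at $J'$. Then $(\bar L_Iv)_J\ge0\ge(\bar L_Iv)_{J'}$. Some child has $\bar\mu>0$, and the value of $v$ there differs from $v_J$ or from $v_{J'}$. So one of the two inequalities is strict. Hence $\alpha v+\beta\bar L_Iv$ is strictly larger at $J$ than at $J'$.
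\end{proof}

\begin{lemma}
At every node,
\begin{equation}\label{node}
(S+T_I)\,y\equiv\kappa_IL_Iy+o(h_I).
\end{equation}
\end{lemma}

\begin{proof}
Average (\ref{bal}) over a child $J$, with weights $m_i/M_J$. The left side becomes $Sc_J$ and the forces internal to $J$ cancel. The other children contribute $\rho_I\kappa_I\bigl((L_Iy)_J+o(1)\bigr)$.

Now subtract the same equation for another child $J'$. For $i\in J$, $i'\in J'$ and $k\notin I$,
$$g(x_i-x_k)-g(x_{i'}-x_k)=Dg(c_I-x_k)(x_i-x_{i'})+o\bigl(\rho_I|c_I-x_k|^{-3}\bigr).$$
So the bodies outside $I$ contribute $-T_I(c_J-c_{J'})+o(\rho_I\theta_I)$ to the difference. Divide by $\rho_I$.
\end{proof}

A first consequence is a form of Shub's lemma \cite{Sh} which is uniform in the masses. It needs no separation, so it applies to central configurations too.

\begin{proposition}\label{shub}
There is a constant $B_N$ such that every $S$-balanced configuration satisfies
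$$\frac{m_i+m_j}{B_N\,s_p}\le r_{ij}^3\le\frac{B_N}{s_1}\sum_km_k .$$
\end{proposition}

\begin{proof}
Restricting to the span of the configuration, we may assume $p<N$. It suffices to prove, along any sequence, that $\kappa_I\lesssim s_p$ at every node and that $\kappa_I\gtrsim s_1$ at the root.

Suppose that the first bound holds for the ancestors of $I$. Then $\theta_I\lesssim s_p$. If $\kappa_I\gg s_p$, equation (\ref{node}) gives $\bar L_I\bar y\equiv0$, which contradicts Lemma \ref{mp}. At the root, $\theta_I=0$. If $\kappa_I\ll s_1$ there, then (\ref{node}) gives $\bar y\equiv0$, which is false.
\end{proof}

\section{Separated frequencies: absence of bifurcations}

We now assume that $s_{a+1}/s_a\to\infty$ for all $a<p$. The masses still vary arbitrarily along the sequence. Put $P_b=3e_b{}^te_b-Id$.

\begin{lemma}\label{axis}
Each node $I$ has a level $b=a(I)$ such that $\kappa_I\asymp h_I\asymp s_b$, the points $\bar y_J$ lie on the axis $e_b$, and
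$$T_I=\theta_IP_b+o(h_I).$$
The level of a node is at least that of its parent.
\end{lemma}

\begin{proof}
We go down from the root. For a node $I$ whose parent has level $a$, we shall know by induction that
\begin{equation}\label{ind}
T_I=\theta_IP_a+o(s_a),\qquad\theta_I\lesssim s_a\lesssim h_I .
\end{equation}
Let $\tau=\lim\theta_I/h_I\in[0,1]$ and $\lambda_c=\lim s_c/h_I\in[0,\infty]$. By separation, at most one $\lambda_c$ is finite and positive. By (\ref{ind}), $T_I/h_I\to\tau P_a$, and if $\tau>0$ then $\lambda_a$ is finite and positive. At the root, $T_I=0$ and $\tau=0$.

Divide the $c$-th coordinate of (\ref{node}) by $h_I$.
\begin{itemize}
\item If $\lambda_c=\infty$, we get $\bar y^c\equiv0$.
\item If $\lambda_c=0$, then $c\ne a$ or $\tau=0$. So $\tau\bar y^c+(1-\tau)\bar L_I\bar y^c\equiv0$, and $\bar y^c\equiv0$ by Lemma \ref{mp}.
\end{itemize}
Since the $\bar y_J$ are distinct, there is a unique $b$ with $0<\lambda_b<\infty$. Since $\sum\bar\mu_J\bar y_J=0$, they lie on the axis $e_b$. We have $h_I\asymp s_b$, hence $b\ge a$, and $b=a$ if $\tau>0$. This gives the formula for $T_I$. The remaining coordinate of (\ref{node}) reads
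$$(\lambda_b+2\tau)\,\bar y^b\equiv(1-\tau)\bar L_I\bar y^b .$$
Therefore $\tau<1$, that is $\kappa_I\asymp h_I$.

It remains to check (\ref{ind}), with $b$ in place of $a$, for a child $J$ of $I$ which is a node. The bodies outside $I$ contribute $T_I+o(\theta_I)$ to $T_J$, and $\theta_I+o(\theta_I)$ to $\theta_J$. The bodies of $I\setminus J$ contribute $O(\kappa_I)$ to $\theta_J$, and they are seen from $c_J$ in directions tending to $\pm e_b$. Hence $T_J=\theta_JP_b+o(s_b)$ and $\theta_J\lesssim s_b$. Finally
$$h_J\ge\frac{M_J}{\rho_I^3}+\frac{M_I-M_J}{\rho_I^3}=\kappa_I\asymp s_b .\qedhere$$
\end{proof}

\begin{proposition}\label{nondeg}
There is a constant $\Gamma_N\ge1$ such that, for every $p$, all masses and every $\Gamma_N$-separated $S$, all critical points of $F$ are nondegenerate.
\end{proposition}

\begin{proof}
The Hessian is the direct sum of its restriction to the span of the configuration and of the operators $s_b-L$, one for each remaining axis. The span has dimension at most $N-1$, so it suffices to treat $p\le N$.

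If the statement fails, there is a sequence as above together with vectors $v\ne0$ satisfying
\begin{equation}\label{ker}
Sv_i=\sum_{j\ne i}m_jDg(x_i-x_j)(v_i-v_j).
\end{equation}
Let $v_I$ be the weighted mean of $v$ over a cluster $I$. At the root it vanishes, by summing (\ref{ker}). For a child $J$ of a node $I$, put $u_J=(v_J-v_I)/\rho_I$. Normalize $v$ so that the largest $|u_J|$ in the whole tree equals 1. Then $v_i-v_I=O(\rho_I)$ for $i\in I$. We shall prove that every $u_J$ tends to 0, which is a contradiction.

Assume this for the children of all the ancestors of a node $I$. Average (\ref{ker}) over a child $J$ of $I$. The internal terms cancel, and the other children contribute
$$\rho_I\kappa_I\Bigl(\sum_{J'\ne J}\mu_{J'}Dg(y_J-y_{J'})(u_J-u_{J'})+o(1)\Bigr).$$
Subtract the same equation for a child $J'$. For $i\in J$ and $i'\in J'$, a body $k\notin I$ contributes $m_k$ times
$$Dg(x_i-x_k)(v_i-v_{i'})+\bigl[Dg(x_i-x_k)-Dg(x_{i'}-x_k)\bigr](v_{i'}-v_k).$$
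The first terms add up to $-T_I(v_J-v_{J'})+o(\rho_I\theta_I)$. For the second terms, let $A$ be the smallest node containing $I$ and $k$. The bracket is $O(\rho_I\rho_A^{-4})$, and $v_{i'}-v_k=o(\rho_A)$ by the induction hypothesis. So these terms add up to $o(\rho_I\theta_I)$.

Divide by $\rho_Ih_I$ and use Lemma \ref{axis}, with $b=a(I)$ and with $\tau$, $\lambda_b$ as in its proof. In the limit,
$$\bar u^c\equiv0\quad(c>b),\qquad(\lambda_b+2\tau)\bar u^b+2(1-\tau)\bar L_I\bar u^b\equiv0,\qquad\tau\bar u^c+(1-\tau)\bar L_I\bar u^c\equiv0\quad(c<b).$$
Lemma \ref{mp} gives $\bar u\equiv0$. Since $\sum\bar\mu_J\bar u_J=0$, we get $\bar u=0$.
\end{proof}

\section{Trees of Moulton configurations}

From now on the masses are fixed, and $s_{a+1}/s_a\to\infty$ for all $a<p$. Given a type, we redefine the scale of each of its nodes as
$$\rho_I=\bigl(M_I/s_{a(I)}\bigr)^{1/3},$$
and we keep the formul\ae{} defining $y_J$ and $L_I$. The $y_J$, subject to $\sum\mu_Jy_J=0$ at each node, are linear coordinates on the configurations with center of mass at the origin.

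Let $V_I\subset\R^N$ be the space of functions which are supported in $I$, constant on each child of $I$, and of mean zero. Then $\R^N$ is the orthogonal sum of the constants and the $V_I$. Let $\Lambda$ be the operator equal to $\max(s_{a(I)},s_b)$ on $V_I\otimes e_b$, and to $s_b$ on the translations along $e_b$.

\begin{proposition}\label{trees}
When the ratios $s_{a+1}/s_a$ are large enough, there is exactly one $S$-balanced configuration for each type, and there is no other. At each node $I$, the $y_J$ tend to the Moulton configuration of the masses $\mu_J$ on the axis $e_{a(I)}$, with the prescribed order and with $\bar L_I\bar y=\bar y$.

Moreover $\Lambda^{-1/2}K\Lambda^{-1/2}$ tends to the operator which is the identity on translations and which, on $V_I\otimes e_b$, equals
\begin{equation}\label{hess}
-\bar L_I\quad(b<a(I)),\qquad Id+2\bar L_I\quad(b=a(I)),\qquad Id\quad(b>a(I)).
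\end{equation}
\end{proposition}

\begin{proof}
Fix a type. For each child $J$ of a node $I$, take the mean of (\ref{bal}) over $J$ minus its mean over $I$, and divide the $b$-th coordinate by $\rho_I\max(s_{a(I)},s_b)$. The resulting system is equivalent to (\ref{bal}).

Let $y$ range over a compact set on which the children of each node are at distinct points. Replacing the children of $I$ by point masses changes the equations of $I$ by $o(1)$. A body $k\notin I$ contributes $O(s_{a(A)}/s_{a(I)})=o(1)$, where $A$ is the smallest node containing $I$ and $k$. The same bounds hold for the first derivatives in $y$. So the system converges in the $C^1$ topology to one in which the nodes are decoupled:
$$-L_Iy^b=0\quad(b<a(I)),\qquad y^{b}-L_Iy^{b}=0\quad(b=a(I)),\qquad y^b=0\quad(b>a(I)).$$
Its solutions are the Moulton configurations on the axes $e_{a(I)}$, one for each choice of the orders. At such a solution the Jacobian is (\ref{hess}), which is invertible because $\bar L_I$ is positive definite on $V_I$. The implicit function theorem gives exactly one solution of (\ref{bal}) in a fixed neighbourhood of it. Different types give different solutions, since the tree, the levels and the orders can be read from the configuration.

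Conversely, apply Lemma \ref{axis} to any sequence of solutions. The masses being fixed, the diameter of a node $I$ is $\asymp s_{a(I)}^{-1/3}$. Hence levels strictly increase away from the root. The coordinates $y$ associated with this tree stay in a compact set as above, and their limit solves the decoupled system. So the solutions are eventually among those just constructed.

For the last assertion, consider a pair of bodies whose smallest common node is $A$. Its contribution to $K$ is $O(s_{a(A)})$ and involves only the spaces $V_I$ with $I\subset A$. After conjugation by $\Lambda^{-1/2}$, only its part on $V_A$ survives in the limit. Adding these parts and the contribution of $S$ gives (\ref{hess}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The set of pairs $(m,S)$ with $m$ positive and $S$ $\Gamma_N$-separated is open and convex. The set of critical points projects onto it by a local diffeomorphism (Proposition \ref{nondeg}) which is proper (Proposition \ref{shub}). So it is a trivial finite covering, and the index is constant on each sheet. Proposition \ref{trees}, applied to one choice of the masses, labels the sheets by the types.

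If $I$ has $n_I$ children, then $\dim V_I=n_I-1$ is the number of gaps at which $I$ is cut. By (\ref{hess}) the index is
$$\sum_I(a(I)-1)(n_I-1)=\sum_k(\alpha_k-1).$$

The reflection of the axis $e_b$ permutes the sheets. By Proposition \ref{trees}, it preserves a given sheet if and only if $b$ is not a level of its type. Hence $x^b=0$ on that sheet if $b$ is not a level, and $x^b\ne0$ everywhere on it otherwise.
\end{proof}

\section{Angular momentum and stability}

We may discard the axes which the configuration does not span. The space of motion is then $\C^p$, with $p\le N-1$.

\begin{theorem}\label{stab}
For given masses there is a constant $\Gamma$ with the following property. Let $S$ be $\Gamma$-separated and let $x$ be an $S$-balanced configuration spanning $\R^p$.
\begin{itemize}
\item[(i)] If $p<N-1$, the equations linearized along $e^{it\Omega}x$ have a real positive exponent.
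\item[(ii)] If $p=N-1$, the relative equilibrium is a nondegenerate local minimum of the reduced energy at its angular momentum. It is therefore a Lyapunov stable equilibrium of the reduced system.
\end{itemize}
\end{theorem}

It is enough to argue along a sequence of fixed type, as in Proposition \ref{trees}. Write a nearby motion as $e^{it\Omega}(x+u+iw)$, with $u$ and $w$ real. The linearized equations are
\begin{equation}\label{lin}
\ddot u-2\Omega\dot w=Ku,\qquad\ddot w+2\Omega\dot u=K'w,\qquad K'=\bigoplus_a(s_a-L).
\end{equation}
We shall need to know that the coordinate $x^b$ is concentrated in the nodes of level $b$.

\begin{lemma}\label{offset}
Fix a level $b$ and put $\rho=s_b^{-1/3}$. Then $x_i^b=O(\rho)$ for all $i$. If $J$ is a child of a node $I$ with $a(I)<b$, then $c_J^b=O(\rho^4/\rho_I^3)$.
\end{lemma}

\begin{proof}
Let $X=\max_i|x_i^b|$. Averaging $Lx^b=s_bx^b$ over such a $J$ gives $s_b|c_J^b|\lesssim X/\rho_I^3$, so $c_J^b=o(X)$. If the root has level at least $b$, its diameter is $O(\rho)$. Otherwise, every body belongs to such a $J$ of diameter $O(\rho)$. In both cases $X\le O(\rho)+o(X)$, and the two estimates follow.
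\end{proof}

\subsection{Repeated levels and instability}

Let $d_b$ be the number of gaps of level greater than $b$.

\begin{lemma}\label{extra}
The operator $L$ has at least $d_b$ eigenvalues greater than $s_b$. It has at least $d_b+1$ if two gaps have level $b$.
\end{lemma}

\begin{proof}
Rescale $V_I$ by $\max(s_{a(I)},s_b)^{-1/2}$. As in Proposition \ref{trees}, the quadratic form of $L-s_b$ tends to a direct sum, with blocks $\bar L_I$ when $a(I)>b$ and $\bar L_I-Id$ when $a(I)=b$. So on the space $V_+=\bigoplus_{a(I)>b}V_I$, of dimension $d_b$,
\begin{equation}\label{fast}
\langle(L-s_b)v,v\rangle\gtrsim s_b|v|^2 .
\end{equation}
This proves the first assertion. If a node of level $b$ has three or more children, then $\bar L_I$ has an eigenvalue greater than 1 by Conley's result, and we are done.

There remains the case of two distinct nodes of level $b$. The smallest node $P$ containing both has level less than $b$. Let $A$ be a child of $P$ containing one of them, and put $R=\rho_P\gg\rho$. For any cluster $B$, let $w^B$ be the function equal to $x_i^b-c_B^b$ on $B$ and to 0 elsewhere. We shall show that $w=w^A$ provides one more positive direction.

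From $Lx^b=s_bx^b$ we get
$$\bigl((L-s_b)w\bigr)_i=s_bc_A^b+\sum_{k\notin A}m_k\frac{x_k^b-c_A^b}{r_{ik}^3}\quad(i\in A),\qquad\bigl((L-s_b)w\bigr)_k=-\sum_{i\in A}\frac{m_iw_i}{r_{ik}^3}\quad(k\notin A).$$
Using Lemma \ref{offset} and the fact that $w$ has mean zero,
\begin{equation}\label{q}
|(L-s_b)w|\lesssim\frac{\rho}{R^3},\qquad q:=\langle(L-s_b)w,w\rangle=\sum_{i\in A,\ k\notin A}m_im_k\frac{w_i\,(x_k^b-c_A^b)}{r_{ik}^3}.
\end{equation}

To estimate $q$, put $\sigma_B=\sum M_J(c_J^b-c_I^b)^2$, the sum being over the nodes $I\subset B$ of level $b$ and their children $J$. Thus $\sigma_B\asymp\rho^2$ if $B$ contains such a node, and $\sigma_B=0$ otherwise. We claim that, for $R'\gg\operatorname{diam}B$ and any smooth function $\varphi$,
\begin{equation}\label{dip}
\sum_im_iw_i^B\varphi(x_i)=\sigma_B\,\partial_b\varphi(c_B)+o(\rho^2)\bigl(\|D\varphi\|+R'\|D^2\varphi\|\bigr).
\end{equation}
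The norms are suprema over the convex hull of $B$, and the $o(\rho^2)$ does not depend on $\varphi$. To see this, decompose $w^B$ along the spaces $V_I$, $I\subset B$. The component in $V_I$ has mean zero, so it contributes at most a constant times $\max_J|c_J^b-c_I^b|\,\rho_I\|D\varphi\|$. This is $o(\rho^2)\|D\varphi\|$ when $a(I)<b$, by Lemma \ref{offset}, and also when $a(I)>b$, since then $\rho_I\ll\rho$. For $a(I)=b$ we have $c_J-c_I=(c_J^b-c_I^b)e_b+o(\rho)$, and Taylor's formula gives the main term of (\ref{dip}).

The complement of $A$ is the disjoint union of the siblings $B$ of $A$ and of its ancestors. Each of them lies at a distance $R_B=|c_A-c_B|\gtrsim R$, which is much larger than the diameters of $A$ and $B$. For $k\in B$ write
$$x_k^b-c_A^b=w_k^B+(c_B^b-c_A^b).$$
By Lemma \ref{offset} and (\ref{dip}), the last term contributes $O(\rho^4R^{-3}\cdot\rho^2R^{-4})=o(\rho^4R^{-5})$ to $q$. For the term $w^B_k$, apply (\ref{dip}) in each variable to $\varphi(z,z')=|z-z'|^{-3}$. Since $|c_A^b-c_B^b|\ll R_B$, we have $\partial_b\partial'_b\varphi(c_A,c_B)=(3+o(1))R_B^{-5}$. Therefore
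$$q=\sum_B\frac{3\sigma_A\sigma_B}{R_B^5}+o\Bigl(\frac{\rho^4}{R^5}\Bigr)\gtrsim\frac{\rho^4}{R^5},$$
because some sibling of $A$ contains a node of level $b$.

By (\ref{q}), $|(L-s_b)w|^2/s_b\lesssim\rho^5/R^6\ll q$. Together with (\ref{fast}), this shows that $L-s_b$ is positive definite on $V_+\oplus\R w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}(i)]
We compare signatures, in the spirit of the spectral flow arguments of \cite{HS,APW}. The system (\ref{lin}) has a solution $e^{\mu t}(u,w)$, with $\mu$ real, if and only if the symmetric matrix
$$\begin{pmatrix}\mu^2-K&-2\mu\Omega\\-2\mu\Omega&K'-\mu^2\end{pmatrix}$$
is singular. For large $\mu$ this matrix has $pN$ negative eigenvalues. For $\mu=0$, and hence for small $\mu>0$, it has at least $pN-\ind K+\ind K'$.

By Theorem \ref{count}, $\ind K=\sum_k(\alpha_k-1)=\sum_bd_b$. Since $p<N-1$, some level is repeated, so $\ind K'>\sum_bd_b$ by Lemma \ref{extra}. The matrix is therefore singular for some $\mu>0$.
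\end{proof}

\subsection{Distinct levels and stability}

Let $p=N-1$. Each node has two children, and each level $a$ belongs to exactly one node $I_a$. The $x^a$ are orthogonal eigenvectors of $L$, so the frequencies of the angular momentum $\mathcal C$ are
$$\nu_a=\omega_a\sigma_a,\qquad\sigma_a=|x^a|^2 .$$

\begin{lemma}\label{nu}
For large ratios, $\nu_1>\dots>\nu_p>0$ and the matrix $(\partial\nu_a/\partial\omega_b)$ is negative definite.
\end{lemma}

\begin{proof}
By Lemma \ref{offset}, $x^a$ differs by $o(s_a^{-1/3})$ from its component in $V_{I_a}$. Hence $\sigma_a\asymp s_a^{-2/3}$ and $\nu_a\asymp\omega_a^{-1/3}$, which proves the first assertion.

Differentiating (\ref{bal}) gives $K\,\partial x/\partial s_b=-x^b\otimes e_b$. With $f_a=\omega_a\,x^a\otimes e_a/|x^a|$, it follows that
$$\frac{1}{\sqrt{\sigma_a\sigma_b}}\frac{\partial\nu_a}{\partial\omega_b}=\delta_{ab}-4\langle f_a,K^{-1}f_b\rangle .$$
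The vector $\Lambda^{-1/2}f_a$ tends to a unit vector of the line $V_{I_a}\otimes e_a$, on which the operator (\ref{hess}) equals 3. So the right side tends to $-\frac13\delta_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}(ii)]
We use the usual index count of the energy--momentum method (compare \cite{GSS}). Fix the center of mass at the origin. For $\xi\in so(2p)$ put $\langle\xi,\mathcal C\rangle=\sum m_j\langle\xi z_j,\dot z_j\rangle$, where the $z_j\in\C^p$ are the positions. If $H$ is the energy, the relative equilibrium is a critical point of
$$H-\langle i\Omega,\mathcal C\rangle=\tfrac12|v|^2-U(z)-\tfrac12|\Omega z|^2,\qquad v=\dot z-i\Omega z .$$
The Hessian there is
$$Q=|v|^2-\langle Ku,u\rangle-\langle K'w,w\rangle .$$
The variables $u$ and $w$ each range over a space of dimension $p^2$. The operator $K$ is nondegenerate of index $p(p-1)/2$, and the eigenvalues of $K'$ are the $s_a-s_b$. Hence $Q$ has index $p(p+1)/2+p(p-1)/2=p^2$. Its kernel has dimension $p$ and is tangent to the orbit of the torus $\mathbb T^p$ of rotations of the $p$ planes.

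By changing the frequencies and applying rotations, we obtain a smooth family of relative equilibria, parametrized by their generators $\xi$ near $i\Omega$. They satisfy $dH=\langle\xi,d\mathcal C\rangle$. Differentiating, the tangent vector $\zeta$ associated with $\delta\xi$ satisfies
$$Q(\zeta,\cdot)=\langle\delta\xi,d\mathcal C(\cdot)\rangle .$$
So $\zeta$ is $Q$-orthogonal to $\ker d\mathcal C$, and $Q(\zeta,\zeta)=\langle\delta\xi,\delta\mathcal C\rangle$.

By equivariance, the last form is block diagonal in the root decomposition of $so(2p)$. On the Cartan subalgebra it is $(\partial\nu_a/\partial\omega_b)$. On the plane of the root $\omega_a-\omega_b$ it is a positive multiple of $(\omega_a-\omega_b)(\nu_a-\nu_b)$. By Lemma \ref{nu} it is negative definite on a space of dimension $p+p(p-1)=p^2$.

This exhausts the index of $Q$. Hence $Q\ge0$ on $\ker d\mathcal C$, and it vanishes there only on $\ker Q$. Now $d\mathcal C$ is onto, since positions and velocities span $\C^p$. The isotropy group of $\mathcal C$ is $\mathbb T^p$, since the $\nu_a$ are distinct and positive. So $Q$ induces the Hessian of the reduced energy, which is positive definite.
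\end{proof}

\section{Small cases and some questions}

For three bodies and $p=2$, Theorem \ref{count} gives 24 configurations. Twelve are collinear, six on each axis. The other twelve give three triangles up to isometry. For large ratios each triangle is a fast binary turning around the third body in an orthogonal plane, a situation studied in \cite{AD1,AD2}.

For four bodies and $p=2$ there are 192 configurations. Up to isometry, 36 of them are non-collinear, and for large ratios all 36 give unstable motions in $\R^4$. For four bodies and $p=3$ there are 18 tetrahedra up to isometry, and for large ratios all of them give stable motions in $\R^6$.

\medskip\noindent{\bf QUESTION 1}: How fast does the best constant $\Gamma_N$ grow? The proof gives no value. A Moulton configuration on the first axis is degenerate when $s_2$ is an eigenvalue of $L$, so $\Gamma_N$ is at least the supremum of $\lambda_{\max}(L)/s_1$ over these configurations and over all masses.

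\medskip\noindent{\bf QUESTION 2}: Does Theorem \ref{stab}(i) hold with a constant independent of the masses?

\medskip\noindent{\bf QUESTION 3}: Follow the $N!\,p^{N-1}$ sheets as the frequencies come together. How many of them reach central configurations, and at which points of the frequency polytopes of \cite{C,CJ} do they arrive?

\end{document}
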